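\documentclass[12pt]{amsart}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ad}{\operatorname{ad}}
\newenvironment{stmt}[1]
 {\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}

\title[Sections of normally monomial $p$-groups]
{Sections of normally monomial $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is normally monomial if each of its irreducible characters
is induced from a linear character of a normal subgroup. Every finite
$p$-group is shown to be a section of a normally monomial $p$-group. Hence
the derived length of these groups is unbounded for each fixed prime $p$,
whereas the examples of Kov\'acs and Leedham-Green require $p$ to grow.
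``Section'' can be replaced by ``subgroup'' for groups of exponent $p$ and
class less than $p$, but not in general.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $p$ is a prime, characters are complex, and Lie algebras have
finite dimension. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The derived
subgroup of $G$ is $G'$. A {\it section} is a quotient of a subgroup.

A finite group is {\it normally monomial} if every irreducible character is
induced from a linear character of a normal subgroup. Without the word
``normal'' this holds for all $p$-groups, and by a theorem of Dade every
finite solvable group embeds in a monomial group (see \cite{Hu}, \S V.18).
Normality is a serious restriction. The class it defines, which contains
the metabelian groups, was studied by How \cite{Ho}, and the question arose
whether its members have bounded derived length.

Kov\'acs and Leedham-Green \cite{KL} showed that there is no bound valid for
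all primes at once. Their examples are $p$-groups of maximal class. The
derived length of such a group is at most $\log_2(3p-3)$ for odd $p$ and at
most $2$ for $p=2$ (see \cite{KL}), so these examples leave open whether
{\it normally monomial $p$-groups have derived length bounded in terms of
$p$}. Later work bounds the derived length of normally monomial groups of
maximal class by a function of the number of character degrees. This
function is linear in \cite{KRT} and \cite{M} and logarithmic in \cite{Ke}.
To my knowledge, the problem for a fixed prime has not been decided for
any $p$.

I show that there is no bound for any $p$. In fact, every finite $p$-group
is a section of a normally monomial $p$-group. The same method embeds every
nilpotent Lie algebra in one where each linear functional has a polarization
that is an ideal. The last section contains a $p$-group that is not a
subgroup of any normally monomial group.

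\section*{\S 1. Main result}

\subsection*{1.1. Polarizing filtrations}
A {\it filtration of length $c$} of a group $G$ is a chain of subgroups
$G=G_1\supset G_2\supset\dots$ such that
$$
[G_i,G_j]\subset G_{i+j},\qquad G_i=1\ \text{ for } i>c.
$$
The inclusions need not be strict. The {\it depth} $v(x)$ of $x\ne1$ is the
largest $i$ with $x\in G_i$; we put $v(1)=\infty$. Every subgroup lying
between $G_{s+1}$ and $G_s$ is normal in $G$.

Call the filtration {\it polarizing} if
$$
G_s'\subset\{[x,y]: y\in G_{s+1}\}\cdot G_{s+1}'
\quad\text{for all } s\ge1 \text{ and all } x\in G\setminus G_s .
$$
This is a condition of the kind introduced by Camina \cite{C}, imposed on
each of the quotients $G/G_{s+1}'$.

Filtrations and depth are defined in the same way for a Lie algebra $\fg$.
Here the filtration is polarizing if
$$
[\fg_s,\fg_s]\subset[x,\fg_{s+1}]+[\fg_{s+1},\fg_{s+1}]
\quad\text{for all } s\ge1 \text{ and all } x\in\fg\setminus\fg_s .
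$$
As usual, a {\it polarization} for $\lambda\in\fg^*$ is a subalgebra that is
maximal among the subspaces isotropic for the form $\lambda([x,y])$.

\begin{stmt}{Lemma}
{\em 1)} A finite group with a polarizing filtration is normally monomial.

{\em 2)} If a Lie algebra $\fg$ has a polarizing filtration, then every
$\lambda\in\fg^*$ has a polarization that is an ideal of $\fg$.
\end{stmt}

\subsection*{1.2. Twisted polynomials}
Let $K$ be an algebraic closure of $\Fp$ and let $c\ge1$. Consider the ring
$$
R=K\oplus K\tau\oplus\dots\oplus K\tau^c,\qquad
\tau a=a^p\tau\ \ (a\in K),\qquad \tau^{c+1}=0,
$$
and its ideal $J=R\tau$. Put $\Gamma=\Gamma(c)=1+J$ and $\Gamma_i=1+J^i$.
For $x=1+X$ and $y=1+Y$ in $\Gamma$ we have
$$
[x,y]=1+x^{-1}y^{-1}(XY-YX), \eqno{(1)}
$$
so the $\Gamma_i$ form a filtration of length $c$. The coefficients of
finitely many elements of $\Gamma$ lie in a finite field. Therefore every
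finitely generated subgroup of $\Gamma$ is a finite $p$-group.

\begin{stmt}{Lemma}
{\em 1)} Let $I$ be a finite associative $\Fp$-algebra with $I^{c+1}=0$.
Every subgroup of $1+I$ is a quotient of a finite subgroup of $\Gamma(c)$.

{\em 2)} Every finite subgroup of $\Gamma(c)$ lies in a finite subgroup $G$
for which the filtration $G_i=G\cap\Gamma_i$ is polarizing.
\end{stmt}

\subsection*{1.3. Main Theorem}
In the following statement $p$ is an arbitrary prime.

\begin{stmt}{Theorem}
{\em 1)} Every finite $p$-group is a section of a normally monomial
$p$-group.

{\em 2)} For every $d\ge1$ there is a normally monomial $p$-group of derived
length $d$ and class $2^{d-1}$.

{\em 3)} Over any field, a nilpotent Lie algebra of class $c$ is a
subalgebra of a nilpotent Lie algebra $\fg$ of class $c$ such that every
$\lambda\in\fg^*$ has a polarization that is an ideal.

{\em 4)} A finite group of exponent $p$ and class $c<p$ is a subgroup of a
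normally monomial group of exponent $p$ and class $c$.

{\em 5)} There is a finite $p$-group that is not a subgroup of any normally
monomial group.
\end{stmt}

The class in 2) is the least possible for a nilpotent group of derived
length $d$. Since free groups are residually finite $p$-groups, 1) also
shows that the normally monomial $p$-groups have no nontrivial law in
common.

\section*{\S 2. Preparations for the proof}

The first lemma is the familiar successive approximation for Frobenius
equations, as in Dieudonn\'e theory and Lang's theorem.

\begin{stmt}{2.1. Lemma}
Let $1\ne x\in\Gamma$ have depth $i$, let $t\ge1$, and let
$z\in\Gamma_{i+t}$. Then $z=[x,y]$ for some $y\in\Gamma_t$.
\end{stmt}

\begin{proof}
We use descending induction on $t$. If $i+t>c$, take $y=1$. Otherwise write
$x\equiv1+a\tau^i \pmod{J^{i+1}}$ with $a\neq0$. For $y_1=1+b\tau^t$,
formula (1) gives
$$
[x,y_1]\equiv1+\bigl(ab^{p^i}-a^{p^t}b\bigr)\tau^{i+t}\pmod{J^{i+t+1}}.
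$$
The coefficient of $\tau^{i+t}$ is a polynomial of degree $p^i$ in $b$, so
it takes every value in $K$. Choose $b$ so that $z_1=[x,y_1]^{-1}z$ lies in
$\Gamma_{i+t+1}$. The element $x_1=x^{y_1}$ has depth $i$, and $xz=x_1z_1$.
By induction $x_1z_1=x_1^{y_2}$ with $y_2\in\Gamma_{t+1}$. Take $y=y_1y_2$.
\end{proof}

\begin{stmt}{2.2. Lemma}
Let $F$ be the quotient of the free associative algebra
$\Fp\langle X_1,\dots,X_n\rangle$ by the span of the words of length greater
than $c$. For suitable $a_1,\dots,a_n\in K$, the homomorphism $F\to R$ given
by $X_k\mapsto a_k\tau$ is injective.
\end{stmt}

\begin{proof}
The homomorphism preserves degrees, and
$$
X_{k_1}X_{k_2}\cdots X_{k_m}\longmapsto
a_{k_1}a_{k_2}^{p}\cdots a_{k_m}^{p^{m-1}}\tau^m .
$$
Regard the $a_k$ as indeterminates for a moment. The digits in base $p$ of
the exponent of $a_k$ record the positions of $X_k$ in the word. Thus
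distinct words of length $m$ give distinct monomials, and each nonzero
homogeneous element of $F$ gives a nonzero polynomial in the $a_k$. As $F$
is finite and $K$ is infinite, some point of $K^n$ is a zero of none of
these polynomials.
\end{proof}

\begin{stmt}{2.3. Corollary}
Part {\em 1)} of Lemma {\em 1.2} is true.
\end{stmt}

\begin{proof}
Let $P\subset1+I$ be generated by $g_1,\dots,g_n$. The homomorphism
$F\to\Fp\oplus I$ given by $X_k\mapsto g_k-1$ maps the finite group
generated by the elements $1+X_k$ onto $P$. That group embeds in $\Gamma$
by Lemma 2.2.
\end{proof}

For Lie algebras, the next lemma takes the place of Lemma 2.1. Its proof
uses the product on coinduced modules due to Blattner \cite{B}. It is a
filtered Lie algebra version of the Kaloujnine--Krasner embedding into a
wreath product.

\begin{stmt}{2.4. Lemma}
Let $\fh$ be a Lie algebra with a filtration of length $c$, and let
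$1\le t<c$. There is a Lie algebra $\tilde\fh\supset\fh$ with a filtration
of length $c$ such that

{\em i)} $\tilde\fh_j\cap\fh=\fh_j$ for all $j$, and
$\tilde\fh=\fh+\tilde\fh_{t+1}$;

{\em ii)} $\fh_{i+t+1}\subset[x,\tilde\fh_{t+1}]$ for every $x\in\fh$ of
depth $i\le t$.
\end{stmt}

\begin{proof}
Put $\fn=\fh_{t+1}$ and $U=U(\fh)$. Write $u\mapsto\sum u_{(1)}\otimes
u_{(2)}$ for the coproduct of $U$, and $u\cdot n$ for the adjoint action of
$U$ on $\fn$. Let $\fm$ be the space of linear maps $\varphi:U\to\fn$ with
$\varphi(nu)=[n,\varphi(u)]$ for all $n\in\fn$, $u\in U$. Define
$$
[\varphi,\psi](u)=\sum[\varphi(u_{(1)}),\psi(u_{(2)})],\qquad
(x\varphi)(u)=\varphi(ux)\quad(x\in\fh).
$$
The first formula is a Lie bracket on the (possibly infinite dimensional)
space $\fm$, since the coproduct is coassociative and cocommutative. The
second is an action of $\fh$ by derivations. The map $\iota:\fn\to\fm$,
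$\iota(n)(u)=u\cdot n$, is an injective homomorphism of $\fh$-modules. From
the identity $un=\sum(u_{(1)}\cdot n)u_{(2)}$ in $U$ we get
$$
n\varphi=[\iota(n),\varphi]\qquad(n\in\fn,\ \varphi\in\fm). \eqno{(2)}
$$

The {\it weight} $w$ of a product of elements of $\fh$ is the sum of their
depths. Let $U_m\subset U$ be the span of the products of weight at least
$m$. Call a basis of $\fh$ {\it adapted} if it contains a basis of each
$\fh_j$. For any ordering of an adapted basis, $U_m$ is spanned by the
ordered monomials of weight at least $m$, because reordering a product does
not lower weights. For $j\ge t+1$ put
$$
\fm_j=\{\varphi\in\fm:\ \varphi(U_m)\subset\fh_{m+j}\text{ for all }m\ge0\}.
$$
The coproduct maps $U_m$ into $\sum_k U_k\otimes U_{m-k}$, and
$U_m\fh_i\subset U_{m+i}$. It follows that
$$
[\fm_j,\fm_k]\subset\fm_{j+k},\qquad \fh_i\fm_j\subset\fm_{i+j},\qquad
\fm_{c+1}=0,\qquad \iota^{-1}(\fm_j)=\fh_j .
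$$
The elements of $\fm_{t+1}$ vanish on $U_c$, which has finite codimension.
So $\fm_{t+1}$ is finite dimensional.

Filter the semidirect product $\fs=\fh\ltimes\fm_{t+1}$ by
$\fs_j=\fh_j\oplus\fm_{\max(j,t+1)}$. The subspace
$\fd=\{(n,-\iota(n)):n\in\fn\}$ is stable under $\fh$ and, by (2), commutes
with $\fm_{t+1}$. Hence it is an ideal. Let $\tilde\fh=\fs/\fd$, with the
quotient filtration. Since $\fh\cap\fd=0$, we may regard $\fh$ as a
subalgebra of $\tilde\fh$, and $\tilde\fh=\fh+\tilde\fh_{t+1}$. Suppose that
$$
(h,0)=(h_1,\varphi)+(n,-\iota(n))\quad\text{with }(h_1,\varphi)\in\fs_j .
$$
Then $\iota(n)=\varphi$, so $n\in\fh_j$ and $h\in\fh_j$. This proves i).

Now let $x$ have depth $i\le t$ and let $z\in\fh_{i+t+1}$. Take an adapted
basis containing $x$, and order it so that the elements of $\fn$ come first
and $x$ comes last. The ordered monomials in the basis elements outside
$\fn$ form a basis $\mathcal B$ of $U$ as a left $U(\fn)$-module. An element
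$\varphi\in\fm$ may therefore be prescribed freely on $\mathcal B$, and it
lies in $\fm_j$ if $\varphi(b)\in\fh_{w(b)+j}$ for all $b\in\mathcal B$.
Set $\varphi(bx)=b\cdot z$ for $b\in\mathcal B$, and let $\varphi$ vanish on
the members of $\mathcal B$ that do not involve $x$. Since
$b\cdot z\in\fh_{w(bx)+t+1}$, we have $\varphi\in\fm_{t+1}$. Moreover,
$x\varphi$ and $\iota(z)$ agree on $\mathcal B$, so they are equal. In
$\tilde\fh$ this reads $[x,\varphi]=z$.
\end{proof}

\section*{\S 3. Description of irreducible characters}

\begin{stmt}{3.1. Proposition}
Let $G$ be a finite group with a polarizing filtration, and let $\chi$ be a
nonlinear irreducible character of $G$. Let $s\ge1$ be the least integer
with $G_{s+1}'\subset\ker\chi$. Then $\chi$ is induced from a linear
character of a subgroup $B$ such that $G_{s+1}\subset B\subset G_s$.
\end{stmt}

\begin{proof}
We work in $\bar G=G/G_{s+1}'$. Let $N$ and $A$ be the images of $G_s$ and
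$G_{s+1}$. The normal subgroup $A$ is abelian, and it contains $N'$ because
$2s\ge s+1$. Let $\lambda$ be a linear constituent of $\chi|_A$. All such
constituents are conjugate, $N'$ is normal, and $N'\not\subset\ker\chi$.
Therefore $\lambda$ is nontrivial on $N'$.

Let $x\in\bar G\setminus N$. Every element of $N'$ has the form $[x,y]$ with
$y\in A$. Hence $\lambda([x,y])\ne1$, that is, $\lambda(y^x)\ne\lambda(y)$,
for some $y\in A$. So the stabilizer $T$ of $\lambda$ lies in $N$.

By the Clifford correspondence (\cite{I}, Theorem 6.11), $\chi$ is induced
from an irreducible character $\psi$ of $T$ whose restriction to $A$ is a
multiple of $\lambda$. The group $T$ is nilpotent, so $\psi$ is induced from
a linear character of a subgroup $B\subset T$ (\cite{I}, Corollary 6.14).
The induced module is a direct sum of lines permuted by $T$, and $B$ is the
stabilizer of one of them. As $A$ acts on this module by scalars,
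$A\subset B\subset N$.
\end{proof}

\begin{stmt}{3.2. Proposition}
Let $\fg$ be a Lie algebra with a polarizing filtration, and let
$\lambda\in\fg^*$ be nonzero on $[\fg,\fg]$. Let $s\ge1$ be the least
integer with $\lambda([\fg_{s+1},\fg_{s+1}])=0$. Then $\lambda$ has a
polarization $\fb$ such that $\fg_{s+1}\subset\fb\subset\fg_s$.
\end{stmt}

\begin{proof}
Let $\fb$ be a maximal isotropic subspace of $\fg_s$ containing
$\fg_{s+1}$. It is an ideal of $\fg$. Suppose that $\lambda([x,\fb])=0$. If
$x\notin\fg_s$, then the polarizing condition gives
$\lambda([\fg_s,\fg_s])=0$, contrary to the choice of $s$. So $x\in\fg_s$,
and hence $x\in\fb$. Thus $\fb$ is maximal isotropic in $\fg$.
\end{proof}

\begin{stmt}{3.3. Corollary}
Both parts of Lemma {\em 1.1} are true.
\end{stmt}

\begin{proof}
The subgroup $B$ of 3.1 is normal and the subalgebra $\fb$ of 3.2 is an
ideal. In the cases not covered there, take $B=G$ and $\fb=\fg$.
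\end{proof}

\section*{\S 4. Construction of polarizing filtrations}

To make a filtration polarizing we adjoin solutions $y$ of equations
$[x,y]=z$. Each new element produces new equations. The process nevertheless
stops, because at stage $t$ it is enough to adjoin elements of depth greater
than $t$.

\begin{stmt}{4.1. Lemma}
Let $G$ be a group with a filtration of length $c$. Let
$H(1)\subset\dots\subset H(c)=G$ be subgroups such that, for $1\le t\le c$,

{\em a)} $G=H(t)\,G_{t+1}$;

{\em b)} if $x,z\in H(t)$, $v(x)<t$ and $v(z)\ge v(x)+t+1$, then $z=[x,y]$
for some $y\in G_{t+1}$.

Then the filtration is polarizing. The same is true for Lie algebras, with
subalgebras in place of subgroups and a sum in {\em a)}.
\end{stmt}

\begin{proof}
Put $S(t)=H(t)\cap G_t$. By a) we have $G_t=S(t)G_{t+1}$. Fix $s\le c$ and
$x\in G\setminus G_s$; for $s>c$ there is nothing to prove. Denote images in
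$G/G_{s+1}'$ by bars, and put $N=\bar G_s$, $A=\bar G_{s+1}$.

Since $A$ is abelian and normal, for each $g\in G$ the map
$u\mapsto[\bar g,u]$ is an endomorphism of $A$ that depends only on the
coset $gG_{s+1}$. In particular,
$$
D=\{[\bar x,u]:u\in A\}
$$
is a subgroup. We must show that $N'\subset D$. By a) we may assume that
$x\in H(s)$, since multiplying $x$ by an element of $G_{s+1}$ changes
neither $D$ nor $v(x)$.

Let $a\in S(s)$ and $b\in S(t)$, where $s\le t\le c$. Both $x$ and $[a,b]$
lie in $H(t)$. Also $v(x)<s\le t$ and
$$
v([a,b])\ge s+t\ge v(x)+t+1 .
$$
By b), $[a,b]=[x,y]$ with $y\in G_{t+1}\subset G_{s+1}$. Consequently
$$
[\bar a,\bar b]\in D\qquad\text{for }a\in S(s),\ b\in S(t),\ s\le t\le c.
\eqno{(3)}
$$

The images of the $S(t)$ with $t>s$ generate $A$. So (3) shows that, for
each $a\in S(s)$, the endomorphism $u\mapsto[\bar a,u]$ maps $A$ into $D$.
As $N=\overline{S(s)}A$, this gives $[N,A]\subset D$. Modulo $[N,A]$ the
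subgroup $A$ is central in $N$, so $N'$ is generated by $[N,A]$ and the
commutators $[\bar a,\bar b]$ with $a,b\in S(s)$. These lie in $D$ by (3)
with $t=s$. Hence $N'\subset D$.

For Lie algebras the proof is identical, with the linear map $\ad\bar g$ on
the abelian ideal $A$ in place of $u\mapsto[\bar g,u]$.
\end{proof}

\subsection*{4.2. Proof of part 2) of Lemma 1.2}
Let $H(1)$ be the given finite subgroup of $\Gamma$. Suppose that a finite
group $H(t)$ has been constructed and $t<c$. For each pair $x,z\in H(t)$
with $v(x)<t$ and $v(z)\ge v(x)+t+1$, use Lemma 2.1 to choose one
$y\in\Gamma_{t+1}$ with $[x,y]=z$. Let $H(t+1)$ be generated by $H(t)$ and
the chosen elements. It is finitely generated, hence finite.

Put $G=H(c)$ and $G_i=G\cap\Gamma_i$. All generators adjoined after $H(t)$
was formed lie in the normal subgroup $G_{t+1}$, which gives a). Condition
b) holds by construction for $t<c$. For $t=c$ it concerns only $z=1$. Now
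apply Lemma 4.1. \qed

\begin{stmt}{4.3. Corollary}
Parts {\em 1)} and {\em 2)} of the Theorem are true.
\end{stmt}

\begin{proof}
By Lemmas 1.1 and 1.2, if $I$ is a finite $\Fp$-algebra with $I^{c+1}=0$,
then every subgroup of $1+I$ is a section of a normally monomial $p$-group
$G$ of class at most $c$.

For a finite $p$-group $P$, the augmentation ideal $I$ of $\Fp[P]$ is
nilpotent and $P\subset1+I$. This proves 1).

For 2), let $c=2^{d-1}$ and let $I$ be the algebra of strictly upper
triangular matrices of size $c+1$ over $\Fp$. The $j$th derived subgroup of
$1+I$ is $1+I^{2^j}$, and $I^c\ne0$. So $G^{(d-1)}\ne1$ for a group $G$ as
above that has $1+I$ as a section. In any group, $G^{(j)}$ lies in the term
$\gamma_{2^j}(G)$ of the lower central series. Therefore $G^{(d)}=1$ and
$\gamma_c(G)\ne1$.
\end{proof}

\subsection*{4.4. Proof of parts 3) and 4) of the Theorem}
Let $\fh(1)$ be a nilpotent Lie algebra of class $c$, filtered by its lower
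central series. For $t=1,\dots,c-1$, let $\fh(t+1)$ be the algebra given by
Lemma 2.4 for $\fh(t)$ and $t$. Put $\fg=\fh(c)$. By i) and ii) of that
lemma, the chain of the $\fh(t)$ satisfies a) and b) of Lemma 4.1. So the
filtration of $\fg$ is polarizing. It has length $c$ and $\fg$ contains
$\fh(1)$, so the class of $\fg$ is $c$. Part 3) now follows from Lemma 1.1.

For 4) we use the Lazard correspondence \cite{L}. The
Baker--Campbell--Hausdorff formula turns a Lie algebra over $\Fp$ of class
$c<p$ into a group of exponent $p$ and class $c$ on the same set, and every
such finite group arises in this way. Subalgebras become subgroups, ideals
become normal subgroups, and the bracket of two ideals becomes the
commutator subgroup. The correspondence respects quotients, and
$y^x=\exp(-\ad x)y$.

Apply the construction above to the Lie algebra of the given group, and let
$G$ be the filtered group corresponding to $\fg$. On $A=G_{s+1}/G_{s+1}'$
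the group law is addition, and the group commutator with $x$ is the operator
$1-\exp(-\ad x)$. This is the product of $\ad x$ and a unipotent operator
commuting with it, so it has the same image as $\ad x$. Thus the filtration
of $G$ is polarizing, and Lemma 1.1 applies. \qed

\medskip

Over $\mathbb R$, part 3) has the following consequence. By Kirillov's
theorem \cite{Ki}, each irreducible unitary representation of a connected,
simply connected nilpotent Lie group is attached to a functional $\lambda$
and is induced from a character of $\exp\fb$, for any polarization $\fb$ of
$\lambda$. Hence every such group is a closed subgroup of another one, of
the same class, whose irreducible unitary representations are all induced
from characters of closed normal subgroups.

\section*{\S 5. An example}

Part 5) of the Theorem rests on a necessary condition.

\begin{stmt}{Lemma}
Let $G$ be normally monomial, let $x\in G$, and let $M$ be the normal
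closure of $x$. Then $xz$ is conjugate to $x$ for every $z\in M'$.
\end{stmt}

\begin{proof}
Let $\chi$ be an irreducible character, induced from a linear character of a
normal subgroup $B$. If $x\in B$, then $M'\subset B'\subset\ker\chi$, and so
$\chi(xz)=\chi(x)$.

Suppose that $x\notin B$. If $xz$ were in $B$, we would have $M\subset M'B$,
and $MB/B$ would be a nontrivial perfect group. This is impossible, since
monomial groups are solvable (Taketa; see \cite{I}, Corollary 5.13). So
$xz\notin B$ and $\chi(xz)=0=\chi(x)$.

Thus no irreducible character distinguishes $xz$ from $x$.
\end{proof}

Let $E$ be a nonabelian group of order $p^3$ if $p$ is odd, and the dihedral
group of order $16$ if $p=2$. In either case there are $e,f\in E$ with
$[e^{-2},f]\ne1$. Let
$$
P=E\wr\langle x\rangle,\qquad x\text{ of order }p .
$$
For $g\in E$ and $i\in\mathbb Z/p$, let $g_i$ be the copy of $g$ in the
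$i$th factor of the base group, so that $g_i^x=g_{i+1}$. The normal closure
$M_0$ of $x$ in $P$ contains $u=[e_0,x]=e_0^{-1}e_1$. So $M_0'$ contains
$[u,x]=e_0e_1^{-2}e_2$. Being normal in $P$, it also contains
$$
z=[[u,x],f_1]=[e^{-2},f]_1 .
$$
Every coordinate of $(xz)^p=z^{x^{p-1}}\cdots z^xz$ equals $[e^{-2},f]$.
Hence $(xz)^p\ne1$, while $x^p=1$.

If $P$ were a subgroup of a normally monomial group $G$, then $z$ would lie
in the derived subgroup of the normal closure of $x$ in $G$. By the Lemma,
$x$ and $xz$ would be conjugate, although their orders differ. This proves
part 5) of the Theorem. \qed

\end{document}
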